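\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\cS{{\mathcal S}}
\def\cE{{\mathcal E}}
\def\1{{\mathbf 1}}
\def\capa{{\rm cap}}

\begin{document}

\title{The asymmetric trap model, the $K$ process and aging in the Glauber dynamics of the $p$-spin Hopfield model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive Bouchaud's asymmetric trap model from a microscopic spin dynamics, the heat bath dynamics of the $p$-spin Hopfield model, for every $p\geq3$ and an interval of temperatures. The depths of the traps and the asymmetry parameter are computed from the Hamiltonian. When the number of patterns is of order $N^{p-2}\log N$, convergence to the asymmetric $K$ process and an arcsine aging law for the spin autocorrelation follow.
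\end{abstract}

\section{Introduction}

Bouchaud~\cite{B} proposed to explain aging in a disordered spin system by keeping only its metastable states, and letting the system hop among them as on a complete graph. In the asymmetric version of this model~\cite{RMB}, the mean time spent at $x$ is $\tau_x^{1-a}$, and the next state is $y$ with probability proportional to $\tau_y^a$. When the $\tau_x$ have a power tail of index $\alpha<1$, its behavior is known from Gayrard~\cite{G1} and from Bezerra, Fontes, Gava, Gayrard and Mathieu~\cite{BFGGM}. On the time scale of the deepest trap it converges to the asymmetric $K$ process (see also~\cite{FP}). On shorter scales it ages, with index $(\alpha-a)/(1-a)$, if $a<\alpha$, and it does not age if $a>\alpha$.

In that theory the complete graph, the law of the depths and the parameter $a$ are postulates. The question behind it is whether a spin dynamics produces them. Fontes and Mathieu~\cite{FM}, in particular, expected variants of the $K$ process to arise from the low temperature dynamics of mean field models. The rigorous answers are of two kinds. For random hopping dynamics, whose rates ignore the energy of the target, aging was proved for the Random Energy Model (REM)~\cite{BBG}, for $p$-spin glasses~\cite{BBC,BG} and for the planar Gaussian free field~\cite{CLMS}. For dynamics that do see that energy, it was proved in the REM, where energies are independent~\cite{MM,CW,G2}. In all these works a trap is a configuration or a microscopic cluster, not a thermodynamic state, and the aging index is that of the symmetric model. See~\cite{DCB} for a recent discussion of the status of the trap picture.

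This paper has two aims:
\begin{enumerate}
\item to derive the asymmetric trap model from the single spin flip Glauber dynamics of a Hamiltonian with strongly correlated energies, the traps being thermodynamic states;
\item and to show that both limit processes of~\cite{BFGGM}, and both phases $a<\alpha$ and $a>\alpha$, occur in that dynamics.
\end{enumerate}

The Hamiltonian is that of the $p$-spin Hopfield model~\cite{Ga,N,BN}, also known as dense associative memory~\cite{KH}, with $N$ spins, $M$ random patterns and any fixed $p\geq3$. Each pattern carries a retrieval state, whose overlap with the pattern is $m_w$. This state is separated from the paramagnetic state by a saddle at overlap $m_s<m_w$. The other patterns shift the energy of pattern $\mu$ by a random amount $g_\mu$, the crosstalk. We show that the crosstalk multiplies the weight of the retrieval state by $e^{\beta m_w^pg_\mu}$, and the capacity of its saddle by $e^{\beta m_s^pg_\mu}$. The second factor is a fixed power of the first, and this is the origin of the asymmetry. Theorem~\ref{teo:trap} says that the dynamics, started from the uniform distribution, is close in total variation to the trap model with
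\[
\tau_\mu=e^{\beta m_w^pg_\mu},\qquad a=(m_s/m_w)^p,
\]
run in an explicit exponentially long unit of time. It holds for $M\leq N^{p-2+o(1)}$, at the temperatures of the retrieval phase where the cheapest route between two patterns goes through the paramagnetic state. These include an explicit nonempty interval for each $p$.

For $M\sim\Lambda N^{p-2}\log N$ the $\tau_\mu$ have a power tail, whose index $\alpha$ takes every positive value as $\Lambda$ varies. We then obtain the asymmetric $K$ process on the scale of the deepest state (Theorem~\ref{teo:K}), the self similar process of~\cite{BFGGM} on shorter scales (Theorem~\ref{teo:hat}), and the arcsine law for the spin autocorrelation (Corollary~\ref{cor:aging}). As far as we know, this is the first derivation of the trap model with $a\neq0$, or of the index $(\alpha-a)/(1-a)$, from a Glauber dynamics. We do not treat the Gaussian $p$-spin glass, with its exponentially many states. Here the traps are polynomially many, and the window of aging times is a power of $N$ times the exponential unit.

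Metastability in Hopfield models with a bounded number of patterns was studied in~\cite{BM,S}, and for disordered couplings in~\cite{BHMPS}. Our proofs use the potential theoretic approach of~\cite{BEGK}, and the lower bound on capacities by random paths of~\cite{BK}, as in~\cite{BBI}. Reductions of metastable processes to Markov chains have been obtained by several methods; see~\cite{BL,RS}. We need one that allows for a growing number of wells of very different depths, and for an initial state of exponentially small Gibbs weight. Section~\ref{sec:lm} provides it in an abstract setting. Section~\ref{sec:hop} describes the model in full and proves the trap model approximation. Section~\ref{sec:lim} derives the scaling limits and aging.

\section{Two lemmas about a class of reversible chains}
\label{sec:lm}

Given a finite set $\cS$ and positive numbers $c_\eta,\theta_\eta$, $\eta\in\cS$, the {\em trap chain} with these parameters waits at $\eta$ for an exponential time of mean $\theta_\eta$. It then jumps to $\eta'$, possibly equal to $\eta$, with probability $q_0(\eta')=c_{\eta'}/\sum_\zeta c_\zeta$. We write $q_t(\eta,\cdot)$ for its law at time $t$ when it starts at $\eta$, and $q_t(\cdot)$ when it starts from $q_0$. The total variation norm is denoted by $\|\cdot\|$.

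For each $N$, consider an irreducible continuous time chain on a finite set $\Sigma$, reversible for a probability $G$, with total jump rates at most $N$. Let $L$ be its generator, $P_t$ its semigroup, and $\cE(f,u)=-G(fLu)$. Let $W_0$ and $U_\eta$, $\eta\in\cS$, be disjoint nonempty subsets of $\Sigma$, and let $\emptyset\neq W_\eta\subset U_\eta$. Let $B\subset\Sigma$ be such that every jump out of a set $U_\eta$ ends in $W_0\cup B$. Define $f_\eta$ to be $1$ on $W_\eta$, $0$ outside $U_\eta$, and harmonic elsewhere. Put
\[
C_\eta=\cE(f_\eta,f_\eta),\qquad \theta_\eta=G(f_\eta)/C_\eta,\qquad \rho_\eta=G(\,\cdot\mid W_\eta).
\]

\begin{lemma}\label{lm:red}
Suppose that there are $c>0$ and $T=T_N\geq e^{2cN}$ such that
\begin{itemize}
\item[(H1)] $G(W_\eta)=e^{o(N)}$ and $TC_\eta=e^{o(N)}$, uniformly in $\eta\in\cS$;
\item[(H2)] $G(\Sigma\setminus\bigcup_{\eta\in\cS}W_\eta)\leq e^{-cN}$ and $T\,G(B)\leq e^{-cN}$;
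\item[(H3)] $\|P_s(\sigma,\cdot)-P_s(\sigma',\cdot)\|\leq e^{-cN}$ for $s=e^{cN}$, whenever $\sigma,\sigma'\in W_\eta$ with $\eta\in\cS\cup\{0\}$.
\end{itemize}
Let $\kappa=c/6$, and let $q$ be the trap chain with parameters $C_\eta,\theta_\eta$. Then for large $N$, all $t\in[e^{-\kappa N}T,e^{\kappa N}T]$, all $\eta\in\cS$ and all $\sigma\in W_\eta$,
\[
\Big\|P_t(\sigma,\cdot)-\sum_{\eta'}q_t(\eta,\eta')\rho_{\eta'}\Big\|\leq e^{-\kappa N/2}.
\]
The same bound holds for $\sigma\in W_0$, with $q_t(\eta')$ in place of $q_t(\eta,\eta')$.
\end{lemma}

\begin{proof}
Let $|\phi|\leq1$, $u_t=P_t\phi$ and $y_\eta(t)=G(f_\eta u_t)/G(f_\eta)$. The signed measure $-G(\sigma)Lf_\eta(\sigma)$ equals $C_\eta(e_\eta^+-e_\eta^-)$. Here $e_\eta^+$ is a probability on $W_\eta$, and $e^-_\eta$ is a probability on $W_0\cup B$ with $C_\eta e_\eta^-(B)\leq NG(B)$. Hence
\begin{equation}\label{eq:ode}
-\theta_\eta y_\eta'(t)=\cE(f_\eta,u_t)/C_\eta=e_\eta^+(u_t)-e_\eta^-(u_t).
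\end{equation}
By (H1) and (H2), $\theta_\eta=Te^{o(N)}$, $|\cS|=e^{o(N)}$, and $y_\eta(t)=\rho_\eta(u_t)+O(e^{-cN+o(N)})$ for all $t$.

Let $t\geq t_0:=e^{-\kappa N}T$. By (H3), the oscillation of $u_t$ on each $W_\eta$, and on $W_0$, is $O(e^{-cN})$. Call $\bar u(t)$ its value at a fixed point of $W_0$. Then
\begin{equation}\label{eq:flux}
e_\eta^+(u_t)-e_\eta^-(u_t)=y_\eta(t)-\bar u(t)+O(e^{-cN+o(N)}).
\end{equation}
The function $f_0=1-\sum_\eta f_\eta$ takes values in $[0,1]$ and vanishes on $\bigcup_{\eta\in\cS}W_\eta$. The spectral theorem gives $\|Lu_t\|_{L^2(G)}\leq1/t$, so
\[
\Big|\sum_\eta\cE(f_\eta,u_t)\Big|=|G(f_0Lu_t)|\leq e^{-cN/2}/t\leq e^{-2\kappa N}/T.
\]
Multiplying \eqref{eq:flux} by $C_\eta$ and summing over $\eta$, we get
\begin{equation}\label{eq:hub}
\bar u(t)=\sum_\eta q_0(\eta)y_\eta(t)+O(e^{-2\kappa N+o(N)}).
\end{equation}
Thus, for $t\geq t_0$, the vector $y$ solves the backward equation of the trap chain up to a forcing term $O(e^{-2\kappa N+o(N)}/T)$.

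On $[0,t_0]$, both $y$ and the exact solution issued from $y(0)$ move by $O(e^{-\kappa N+o(N)})$, by \eqref{eq:ode}. The semigroup $q_t$ contracts the supremum norm, so Duhamel's formula gives
\[
y_\eta(t)=\sum_{\eta'}q_t(\eta,\eta')\rho_{\eta'}(\phi)+O(e^{-\kappa N+o(N)}),\qquad t\leq e^{\kappa N}T.
\]
All errors are uniform in $\phi$. For $t\geq t_0$, $u_t$ equals $y_\eta(t)$ on $W_\eta$, and equals \eqref{eq:hub} on $W_0$, up to errors of this size. The claims follow.
\end{proof}

The second lemma allows us to replace the parameters by their asymptotic values, at all times at once.

\begin{lemma}\label{lm:stab}
Let $q$ and $\tilde q$ be trap chains whose parameters agree up to factors in $[1-\eps,1+\eps]$. Then $\|q_t-\tilde q_t\|\leq C\eps$ and $\|q_t(\eta,\cdot)-\tilde q_t(\eta,\cdot)\|\leq C\eps$ for all $t$ and $\eta$, with $C$ an absolute constant.
\end{lemma}

\begin{proof}
We may take $\eps$ small. The renewal equation gives
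\[
\int_0^\infty e^{-\lambda t}q_t(\eta)\,dt=\frac{k_\eta(\lambda)}{\lambda\sum_\zeta k_\zeta(\lambda)},\qquad k_\eta(\lambda)=\frac{c_\eta\theta_\eta}{1+\lambda\theta_\eta}.
\]
By reversibility, the poles of this rational function lie in $(-\infty,0]$. For $|\arg\lambda|\leq3\pi/4$ we have $\tilde k_\eta=(1+O(\eps))k_\eta$. Moreover, the arguments of all the $k_\eta$ lie between $0$ and $-\arg\lambda$, so $|\sum k_\eta|\geq\cos(3\pi/8)\sum|k_\eta|$. The two transforms therefore differ by at most $C\eps/|\lambda|$ in $\ell^1(\cS)$. Invert along the boundary of $\{|\lambda|\geq1/t,\ |\arg\lambda|\leq3\pi/4\}$, on which $\int|e^{\lambda t}|\,|d\lambda|/|\lambda|$ is an absolute constant. This proves the first bound. For the second, condition on the first holding time, whose two laws are $O(\eps)$ apart in total variation.
\end{proof}

\section{Application to the $p$-spin Hopfield model}
\label{sec:hop}

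Fix $p\geq3$. Let $\Sigma=\{-1,1\}^N$, and let the patterns $\xi^1,\dots,\xi^M$ be independent and uniform in $\Sigma$, with
\[
2\leq M\leq N^{p-2+o(1)}.
\]
Configurations are multiplied coordinatewise. With $e_q$ the elementary symmetric polynomial of degree $q$, set
\[
J(x)=\frac{p!}{N^{p-1}}e_p(x),\qquad H(\sigma)=\sum_{\mu=1}^MJ(\sigma\xi^\mu),\qquad w(\sigma)=2^{-N}e^{\beta H(\sigma)}.
\]
The Gibbs measure is $G=w/w(\Sigma)$. Let $h_i(\sigma)$ be the coefficient of $\sigma_i$ in $H$. In the heat bath dynamics $X$, each spin $i$ is resampled at rate one, with mean $\tanh(\beta h_i)$. Unless stated otherwise, $X_0$ is uniform.

Write $R(\sigma,\sigma')=\sigma\cdot\sigma'/N$ for the overlap, $m_\eta(\sigma)=R(\sigma,\eta)$ and $m_\mu=m_{\xi^\mu}$. The set $\cS$ of {\em memories} consists of the $\xi^\mu$ if $p$ is odd, and of the $\pm\xi^\mu$ if $p$ is even. Let $m_{\max}=\max_{\eta\in\cS}m_\eta$.

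A single pattern has the free energy profile
\[
\psi(m)=\beta m^p-I(m),\qquad I(m)=\tfrac{1+m}2\log(1+m)+\tfrac{1-m}2\log(1-m).
\]
We take $\beta>\beta_c:=\min_{0<m\leq1}I(m)/m^p$; note that $\beta_c\leq\log2$. The function $\operatorname{artanh}(m)/m^{p-1}$ is strictly convex in $\log m$ and diverges at $0$ and $1$. So $\psi$ has exactly two critical points $m_s<m_w$ in $(0,1)$. Both are nondegenerate, and $\psi(m_s)<0<\psi(m_w)$.

For $k$ patterns, with overlaps $x\in[-1,1]^k$, the profile is
\[
\Psi(x)=\beta\sum_jx_j^p-I_k(x),\qquad I_k(x)=\sup_{t\in\mathbb R^k}\{t\cdot x-\E\log\cosh(t\cdot\epsilon)\},
\]
where $\epsilon$ is uniform in $\{-1,1\}^k$. We call $\beta>\beta_c$ {\em admissible} if
\begin{equation}\label{eq:adm}
\sup\{\Psi(x):\ k\geq2,\ x_1=x_2\geq\dots\geq x_k\geq0,\ x_1\geq m_s\}<\psi(m_s).
\end{equation}
In words, it is harder to pass directly from one memory to another than to go through the paramagnetic state.

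\begin{rmk}
Every $\beta$ with $\beta_c<\beta<2^{p-2}(\log3)/p$ is admissible, and this interval is nonempty for all $p\geq3$. Indeed, $\operatorname{artanh}(m)/m^{p-1}$ decreases on $(0,1/2]$, so the upper bound on $\beta$ says that $m_s>1/2$. Taking $t=(\lambda,\lambda,0,\dots,0)$ with $\lambda\to\infty$ shows that $I_k(x)=\infty$ when $x_1+x_2>1$. The supremum in \eqref{eq:adm} is then $-\infty$.
\end{rmk}

The traps are the states $\rho_\eta=G(\,\cdot\mid W_\eta)$, $\eta\in\cS$, where
\[
W_\eta=\{m_\eta\geq m_s+\delta,\ |m_\nu|\leq\delta'\text{ for all }\xi^\nu\neq\pm\eta\}.
\]
The small constants $\delta$ and $\delta'$ are chosen below, in this order, and depend only on $p$ and $\beta$. Their weights and the asymmetry are
\[
\tau_\eta=e^{\beta m_w^pg_\eta},\qquad g_\eta=H(\eta)-J(1,\dots,1),\qquad a=(m_s/m_w)^p\in(0,1).
\]
The variance of $g_\eta$ is $v=(M-1)v_1\leq N^{o(1)}$, where $v_1=\E J(\xi^1)^2\sim p!\,N^{2-p}$. With $\chi(m)=-\beta\binom p2m^{p-2}-\frac12\beta^2vm^{2p}$, the unit of time is
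\begin{equation}\label{eq:T}
T_N=\frac{2\pi\,\exp\{N(\psi(m_w)-\psi(m_s))+\chi(m_w)-\chi(m_s)\}}{\sqrt{(1-m_w^2)(1-m_s^2)\,|\psi''(m_w)|\,\psi''(m_s)}}.
\end{equation}
Let $Y$ be Bouchaud's asymmetric trap model on $\cS$, that is, the trap chain with $c_\eta=\tau_\eta^a$ and $\theta_\eta=\tau_\eta^{1-a}$, started from $q_0$.

\begin{theorem}\label{teo:trap}
Let $\beta$ be admissible. There is $\kappa>0$ such that the following hold in probability with respect to the patterns.

(i) Fix $k$, and let $0=t_0<t_1<\dots<t_k$ with all $t_j-t_{j-1}\in[e^{-\kappa N},e^{\kappa N}]$. Given $Y$, draw $\sigma^1,\dots,\sigma^k$ independently, $\sigma^j$ from $\rho_{Y(t_j)}$. Then the total variation distance between the laws of
\[
(X_{T_Nt_1},\dots,X_{T_Nt_k})\qquad\text{and}\qquad(\sigma^1,\dots,\sigma^k)
\]
tends to $0$, uniformly in the times.

(ii) Under $\rho_\eta\otimes\rho_{\eta'}$, $R(\sigma,\sigma')-m_w^2R(\eta,\eta')\to0$ in probability, uniformly in $\eta,\eta'\in\cS$.
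\end{theorem}

We will apply Lemma~\ref{lm:red} with
\begin{align*}
W_0&=\{m_{\max}\leq m_s-\delta\},\\
U_\eta&=\{m_\eta>m_s-\delta,\ m_\eta>m_{\eta'}\text{ for all }\eta'\in\cS\setminus\{\eta\}\},\\
B&=\{m_{\max}>m_s-\delta,\text{ and two memories have overlap at least }m_{\max}-4/N\}.
\end{align*}
A spin flip changes each overlap by $2/N$, so every jump out of $U_\eta$ ends in $W_0\cup B$. The next three subsections verify the hypotheses. Below, ``whp'' means with probability tending to one over the patterns, and $c,C$ are positive constants that may change from line to line.

\subsection{The energy landscape}

Let $x\in\Sigma$ have sum $S=Nm=\sqrt Nz$. Induction on the identity $Se_q=(q+1)e_{q+1}+(N-q+1)e_{q-1}$ gives
\begin{equation}\label{eq:kraw}
q!\,e_q(x)=S^q-\tbinom q2NS^{q-2}+O(N^{q-2}),\qquad|e_q(x)|\leq CN^{q/2}(1+|z|)^q.
\end{equation}
In particular,
\begin{equation}\label{eq:J}
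J(x)=Nm^p-\tbinom p2m^{p-2}+O(1/N),
\end{equation}
\begin{equation}\label{eq:cov}
\E J(\sigma\xi^1)J(\sigma'\xi^1)=v_1e_p(\sigma\sigma')\big/\tbinom Np=v_1\big(R(\sigma,\sigma')^p+O(1/N)\big).
\end{equation}

The first lemma says that, uniformly on $\Sigma$, boundedly many patterns determine the energy and the local fields to leading order.

\begin{lemma}\label{lm:land}
(i) For each $k$, whp the empirical law of $(\xi_i^{\nu_1},\dots,\xi_i^{\nu_k})$, $i\leq N$, is within $N^{-1/3}$ of the uniform law, for all distinct $\nu_1,\dots,\nu_k$.

(ii) For each $r>0$ and all small enough $\eps>0$, whp the following holds for all $\sigma$. The set $A=\{\nu:|m_\nu(\sigma)|>\eps\}$ has at most $2\eps^{-2}$ elements, $\sum_{\nu\in A}m_\nu^2\leq2$, and
\[
\Big|H(\sigma)-N\sum_{\nu\in A}m_\nu^p\Big|+\sum_i\Big|h_i(\sigma)-p\sum_{\nu\in A}\xi_i^\nu m_\nu^{p-1}\Big|\leq rN.
\]
\end{lemma}

\begin{proof}
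Part (i) follows from Hoeffding's inequality and a union bound. It shows that any bounded number of patterns are nearly orthogonal, and Bessel's inequality gives the two bounds on $A$.

With $x=\sigma\xi^\nu$, pattern $\nu$ contributes to $h_i$ the term
\[
h_i^\nu=p!\,N^{1-p}\,\xi_i^\nu\sum_{j=0}^{p-1}(-x_i)^je_{p-1-j}(x)=p\,\xi_i^\nu m_\nu^{p-1}+O(1/N).
\]
Together with \eqref{eq:J}, this takes care of $\nu\in A$.

For the other patterns, fix $\sigma,s\in\Sigma$. Let $D_\nu$ be either $\pm J(\sigma\xi^\nu)$ or $\sum_is_ih_i^\nu$. These variables are centered and independent in $\nu$. With $z=\sqrt Nm_\nu$ and $z'=s\cdot\xi^\nu/\sqrt N$, \eqref{eq:kraw} gives
\[
|D_\nu|\leq CN^{1-p/2}(1+|z|)^{p-2}(1+z^2+z'^2).
\]
So $D_\nu'=D_\nu\1\{|m_\nu|\leq\eps\}$ is bounded by $C\eps(1+z^2+z'^2)$, and its mean is exponentially small. Since $z$ and $z'$ are subgaussian, for fixed $\lambda$ and $\eps$ small enough we get $\E e^{\lambda D'_\nu}\leq1+C\lambda^2N^{2-p}$. Take $\lambda=6/r$. Then
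\[
\P\Big(\sum_\nu D'_\nu\geq rN/3\Big)\leq e^{-2N+o(N)},
\]
and we conclude by a union bound over the $4^N$ pairs $(\sigma,s)$.
\end{proof}

\begin{lemma}\label{lm:mass}
Let $\beta$ be admissible and $\delta$ small enough. For each $\delta'\in(0,m_s)$ there is $c>0$ such that whp
\[
w(B)\leq e^{N(\psi(m_s)-c)},\qquad w\Big(\Sigma\setminus\bigcup_{\eta\in\cS}W_\eta\Big)\leq e^{N(\psi(m_w)-c)}.
\]
\end{lemma}

\begin{proof}
Fix $k$, take $k$ distinct patterns with arbitrary signs, and let $x(\sigma)$ be the vector of overlaps with them. By Lemma~\ref{lm:land}(i), the normalized logarithmic moment generating function of $x(\sigma)$, for uniform $\sigma$, converges to $\E\log\cosh(t\cdot\epsilon)$, uniformly in the choice of patterns. The large deviation upper bound then gives, for closed $F\subset[-1,1]^k$ and real $K>\sup_F\Psi$,
\begin{equation}\label{eq:ld}
2^{-N}\sum_{\sigma:\,x(\sigma)\in F}e^{\beta N\sum_jx_j(\sigma)^p}\leq e^{NK}
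\end{equation}
for large $N$. There are only polynomially many choices of patterns and signs.

Let $5c>0$ be smaller than the gap in \eqref{eq:adm}. Apply Lemma~\ref{lm:land}(ii) with $\beta r=c$ and $\eps<m_s/2$. For $\sigma\in B$, list the overlaps with memories that exceed $\eps$ as $x_1\geq\dots\geq x_k$. Then $2\leq k\leq2\eps^{-2}$ and $\beta H(\sigma)\leq\beta N\sum x_j^p+cN$. Also $x_1\geq m_s-\delta$ and $x_2\geq x_1-\delta$. Since $\Psi$ is upper semicontinuous and $k$ is bounded, $\Psi<\psi(m_s)-4c$ on the set of such $x$ once $\delta$ is small. Now \eqref{eq:ld} gives the first bound.

For the second, note that $u\mapsto\log\cosh\sqrt u$ is concave. Hence $\E\log\cosh(t\cdot\epsilon)\leq\log\cosh|t|$ and $I_k(x)\geq I(|x|)$, where $|\cdot|$ is the Euclidean norm and $I=\infty$ beyond $1$. Take $x=(m_\nu)_{\nu\in A}$, with $\eps<\delta'$. Let $y$ be the largest overlap with a memory that exceeds $\eps$, or $0$ if there is none. Then
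\[
\Psi(x)\leq\beta y^{p-2}|x|^2-I(|x|).
\]
On $\{0\leq y\leq|x|\leq1\}$ the right side attains its maximum $\psi(m_w)$ only at $y=|x|=m_w$. If $\sigma$ belongs to no $W_\eta$, $\eta\in\cS$, then either $y\leq m_s+\delta$ or $|x|^2\geq y^2+\delta'^2$. So $\Psi(x)$ is below $\psi(m_w)$ by a margin that does not depend on $\eps$. Take $r$ small compared with this margin and use \eqref{eq:ld}.
\end{proof}

From now on $\delta$ is fixed, and small enough that also $\psi<0$ on $(0,m_s+2\delta]$.

\subsection{Mixing inside a state}

\begin{prop}\label{pr:mix}
If $\delta'$ is small enough, then for all small enough $c>0$, (H3) holds whp.
\end{prop}

\begin{proof}
{\em Drift of the overlaps.} The function $F(m)=\tanh(\beta pm^{p-1})-m$ has the sign of $\psi'$ on $(0,1)$. For $\eta=\pm\xi^\mu$,
\[
Lm_\eta=-m_\eta+\frac1N\sum_i\eta_i\tanh(\beta h_i).
\]
By Lemma~\ref{lm:land}, the last average equals $\E\tanh(\pm\beta pm_\eta^{p-1}+\Theta)+o(1)$, uniformly in $\sigma$ and $\eta$. The sign is $+$ if $\eta\in\cS$ and $-$ otherwise, and $\Theta$ is the symmetric Rademacher sum contributed by the other patterns in $A$. For $x\geq0$ we have $0\leq\tanh(x+y)+\tanh(x-y)\leq2\tanh x$. So, whenever $m_\eta\geq0$,
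\begin{equation}\label{eq:d1}
Lm_\eta\leq F(m_\eta)+o(1)\ \text{ if }\eta\in\cS,\qquad Lm_\eta\leq-m_\eta+o(1)\ \text{ if }\eta\notin\cS.
\end{equation}
Next let $\eta\in\cS$, and suppose that $|m_\nu|\leq x$ for all $\xi^\nu\neq\pm\eta$. Those of these patterns that lie in $A$ satisfy $\sum m_\nu^{2p-2}\leq2x^2$. By near orthogonality and Cauchy--Schwarz,
\begin{equation}\label{eq:d2}
\frac1N\sum_i|h_i-pm_\eta^{p-1}\eta_i|\leq Cx+o(1),\qquad|Lm_\eta-F(m_\eta)|\leq Cx+o(1).
\end{equation}
Choose $\delta'<m_s/3$ so small that, for $x=3\delta'$, this makes $Lm_\eta$ uniformly positive when $m_\eta\in[m_s+\delta/4,m_s+\delta]$.

{\em Confinement.} The martingale part of $m_\mu(X_t)$ has jumps of size $2/N$, at rate at most $N$. By the exponential martingale inequality and a union bound, for each $\eps>0$ there is $c'>0$ such that the following has probability at least $1-e^{-c'N}$: all these martingales change by at most $\eps(1+t-s)$ on every interval $[s,t]\subset[0,e^{c'N}]$. On this event an overlap cannot move by more than $2\eps$ against a drift of size at least $2\eps$, and it follows such a drift at positive speed.

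Let $\hat W_\eta$, $\eta\in\cS\cup\{0\}$, be $W_\eta$ with $\delta/2$ and $2\delta'$ in place of $\delta$ and $\delta'$. Let $O_0(x)$ be the set where all $|m_\nu|\leq x$. For $\eta\in\cS$, let $O_\eta(x)$ be the set where $|m_\eta-m_w|\leq x$ and $|m_\nu|\leq x$ for all $\xi^\nu\neq\pm\eta$. From \eqref{eq:d1} and \eqref{eq:d2} we obtain two facts.
\begin{itemize}
\item[(a)] For some $c'>0$, starting from $W_\eta$ the process stays in $\hat W_\eta$ up to time $e^{c'N}$ with probability at least $1-e^{-c'N}$.
\item[(b)] For each $x>0$ there is a constant $t_1$ such that, starting from $\hat W_\eta$, we have $X_{t_1}\in O_\eta(x)$ with probability $1-o(1)$.
\end{itemize}
For $\eta=0$, both follow from \eqref{eq:d1} alone. For $\eta\in\cS$, \eqref{eq:d1} keeps the other overlaps small and brings them below any given constant in bounded time. Meanwhile \eqref{eq:d2} keeps $m_\eta$ away from $m_s$, and afterwards it drives $m_\eta$ to $m_w$.

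{\em Minorization.} Let $h^*=pm_w^{p-1}\eta$ if $\eta\in\cS$, and $h^*=0$ if $\eta=0$. Let $Q_\eta$ be the product measure with means $\tanh(\beta h_i^*)$; for $\eta\in\cS$ these equal $m_w\eta_i$. Let $x<1/2$, $\sigma\in O_\eta(x)$ and $t_2=\log(1/x)$.

Consider a reference process started at $\sigma$. Its Poisson clocks are conditioned to ring at least once each in $[0,t_2]$, and its spins are resampled from $Q_\eta$. Its law at time $t_2$ is exactly $Q_\eta$. At earlier times its spins are independent, and by Hoeffding's inequality it lies in $O_\eta(2x)$ except with exponentially small probability.

We bound its relative entropy with respect to $X$ on $[0,t_2]$. Conditioning the clocks costs $-N\log(1-x)$. Each update of spin $i$ costs at most $2\beta|h_i-h_i^*|$. The field $h_i$ is independent of the clock at $i$, and that clock has mean intensity $1/(1-x)\leq2$. Since the fields are polynomially bounded, \eqref{eq:d2} gives
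\[
{\rm Ent}\big(Q_\eta\,\big|\,P_{t_2}(\sigma,\cdot)\big)\leq-N\log(1-x)+Ct_2xN+o(N)\leq rN,
\]
where $r>0$ is as small as we wish if $x$ is small. By Markov's inequality, $P_{t_2}(\sigma,\cdot)\geq e^{-4(rN+1)}Q_\eta$ on a set of $Q_\eta$-measure at least $3/4$. With (b), it follows that two copies started anywhere in $\hat W_\eta$ can be coupled to meet at time $t_1+t_2$ with probability at least $e^{-5rN}$.

Now let $c<c'$ and $r=c/10$. Start two copies in $W_\eta$ and repeat this coupling until time $e^{cN}$. By (a), they fail to meet with probability at most $2e^{-c'N}+\exp(-e^{cN/3})\leq e^{-cN}$.
\end{proof}

\subsection{Weights and capacities}

Let $\capa_\eta=w(\Sigma)\,C_\eta$. This is the capacity between $W_\eta$ and $\Sigma\setminus U_\eta$ for the edge conductances $(1/w(\sigma)+1/w(\sigma'))^{-1}$.

\begin{prop}\label{pr:cap}
Whp, uniformly in $\eta\in\cS$,
\begin{align*}
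w(W_\eta)&=(1+o(1))\,\frac{e^{N\psi(m_w)+\chi(m_w)+\beta^2v/2}}{\sqrt{(1-m_w^2)|\psi''(m_w)|}}\ \tau_\eta,\\
\capa_\eta&=(1+o(1))\,\frac{\sqrt{(1-m_s^2)\psi''(m_s)}}{2\pi}\,e^{N\psi(m_s)+\chi(m_s)+\beta^2v/2}\ \tau_\eta^a.
\end{align*}
\end{prop}

Fix $\eta$ and multiply all configurations by $\eta$, so that $\eta=(1,\dots,1)$. Then $H=J+V$, where $V(\sigma)=\sum_\nu J(\sigma\xi^\nu)$ runs over the $M-1$ other patterns. These are still independent and uniform, and $g_\eta=V(\eta)$.

An event holds {\em with overwhelming probability} (wop) if it fails with probability at most $\exp(-N^c)$. Such events survive polynomial union bounds. By hypercontractivity~\cite[Theorem 9.23]{O}, a polynomial of degree $p$ in independent signs exceeds $t$ times its $L^2$ norm with probability at most $\exp(-ct^{2/p})$, for large $t$. In particular, whp $\max_\eta|g_\eta|\leq\sqrt v(\log N)^p\leq N^{o(1)}$.

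Let $\vartheta=1/(20p)$. Call $\sigma$ {\em regular} if $|m_\nu(\sigma)|\leq N^{\vartheta-1/2}$ for all the other patterns. Call it {\em tame} if its overlap with every memory other than $\pm\eta$ is at most $m_s+2\delta$. Let $\bar J(x)=J(x)\1\{|z|\leq N^\vartheta\}$, and let $\bar V$ be the corresponding sum, so that $V=\bar V$ at regular points. By \eqref{eq:kraw},
\begin{equation}\label{eq:ell}
|\bar J|\leq\ell:=CN^{1-p/2+1/20},\qquad M\ell^3\leq N^{-1/3}.
\end{equation}
The truncation changes the moments of $J$ by $O(e^{-cN^{2\vartheta}})$, and we omit such terms. For fixed real $\lambda$ we have $\E e^{\lambda\bar V(\sigma)}\leq e^{C(v+1)}$, and the same holds for partial sums of $\bar V$. Finally, let $\mathcal U_m$ be the uniform measure on the slice $\{m_\eta=m\}$, and
\[
A(m)=\exp\{\beta m^pg_\eta+\tfrac12\beta^2v(1-m^{2p})\}.
\]

\begin{lemma}\label{lm:slice}
Wop, for every slice, $\mathcal U_m(e^{\beta\bar V})=(1+o(1))A(m)$, and
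\[
\mathcal U_m(e^{\beta\bar V};\text{ not regular})+\mathcal U_m(e^{\beta V};\text{ tame, not regular})\leq e^{-N^\vartheta}.
\]
\end{lemma}

\begin{proof}
We begin with the second claim. By Cauchy--Schwarz, its first term has expectation at most $e^{-cN^{2\vartheta}}$. On the range of overlaps allowed by tameness, $\psi(x)\leq-cx^2$. So, by \eqref{eq:J}, the expectation of $e^{\beta J(\sigma\xi^\nu)}$ over the overlaps that are tame but not regular is at most $e^{-cN^{2\vartheta}}$. The patterns being independent, the second term has expectation at most $Me^{C(v+1)-cN^{2\vartheta}}$. Now apply Markov's inequality.

For the first claim we add the patterns one at a time. Write $\bar J_k(\sigma)=\bar J(\sigma\xi^k)$, and $Z_k=\mathcal U_m(\exp\{\beta\sum_{\nu\leq k}\bar J_\nu\})$. Let $\langle\cdot\rangle_k$ denote the corresponding Gibbs average, for one or two replicas.

Under $\mathcal U_m\otimes\mathcal U_m$, the event $|R-m^2|>N^{-1/3}$ has probability at most $2e^{-cN^{1/3}}$, by Hoeffding's inequality for sampling without replacement. Its unnormalized two-replica weight thus has expectation at most $e^{C(v+1)-cN^{1/3}}$. By Jensen's inequality, $\E Z_k^{-2}\leq e^{C(v+1)}$. Hence, wop,
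\begin{equation}\label{eq:ovl}
\langle|R-m^2|\rangle_k\leq2N^{-1/3}\qquad\text{for all }k.
\end{equation}

Taylor's formula gives
\[
\log\frac{Z_k}{Z_{k-1}}=\beta m^p\bar J_k(\eta)+\beta D_k+\frac{\beta^2}2D_k'+O(\ell^3),
\]
where $D_k=\langle\bar J_k\rangle_{k-1}-m^p\bar J_k(\eta)$ and $D'_k=\langle\bar J_k^2\rangle_{k-1}-\langle\bar J_k\rangle_{k-1}^2$. The first terms add up to $\beta m^pg_\eta$, since $\eta$ is regular wop. The last terms add up to $o(1)$.

Condition on the first $k-1$ patterns. On the slice $R(\sigma,\eta)=m$, so by \eqref{eq:cov} the variable $D_k$ is centered with variance $v_1(\langle R^p\rangle_{k-1}-m^{2p}+O(1/N))$. On the event \eqref{eq:ovl} these variances add up to $O(vN^{-1/3})$. Also $|D_k|\leq2\ell\leq CN^{-9/20}$. Freedman's inequality~\cite{F} then gives $|\sum D_k|\leq N^{-1/10}$ wop.

The conditional mean of $D_k'$ is $v_1(1-\langle R^p\rangle_{k-1}+O(1/N))$, and these means add up to $v(1-m^{2p})+o(1)$. Since $|D'_k|\leq\ell^2$ and $M\ell^4\leq N^{-3/4}$, Azuma's inequality shows that $\sum D_k'$ differs from the sum of the conditional means by $o(1)$ wop.
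\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:cap}]
Uniformly in $m$, we have $|\log A(m)|\leq N^{o(1)}$, and $A(m')/A(m)\to1$ if $|m'-m|\leq2N^{-2/5}$. By Lemma~\ref{lm:slice}, $\mathcal U_m(e^{\beta V};E)=(1+o(1))A(m)$ for every set $E$ of tame points that contains the regular ones.

{\em Weights.} When $V=0$, the slice at $m$ has weight $w_0(m)\leq Ce^{N\psi(m)}$. Away from $m=\pm1$, Stirling's formula and \eqref{eq:J} give
\[
w_0(m)\sim\sqrt{\frac2{\pi N(1-m^2)}}\ \exp\Big\{N\psi(m)-\beta\tbinom p2m^{p-2}\Big\}.
\]
We have $w(W_\eta)\sim\sum_{m\geq m_s+\delta}w_0(m)A(m)$, and Laplace's method gives the first formula. It also shows that
\begin{equation}\label{eq:typ}
\rho_\eta(\sigma\text{ is regular and }|m_\eta-m_w|\leq N^{-2/5})\to1.
\end{equation}

{\em The capacity when $V=0$.} Index the slices by the number $n$ of plus spins. Let $n_-$ be the last slice with $m\leq m_s-\delta$, $n_+$ the first with $m\geq m_s+\delta$, and $n_*$ the one closest to $m_s$. Let $d_n$ be the total conductance of the edges between slices $n$ and $n+1$ when $V=0$. It equals $w_0(m)$ times the total rate of upward flips, and this rate is asymptotic to $N(1-m_s^2)/4$ as $m\to m_s$. For $n_-\leq n<n_+$ we have $1/d_n\leq Ce^{-c(n-n_*)^2/N}/d_{n_*}$. By Laplace's method,
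\[
\capa^0:=\Big(\sum_{n_-\leq n<n_+}\frac1{d_n}\Big)^{-1}\sim\frac{\sqrt{(1-m_s^2)\psi''(m_s)}}{2\pi}\exp\Big\{N\psi(m_s)-\beta\tbinom p2m_s^{p-2}\Big\}.
\]
It remains to show that $\capa_\eta\sim\capa^0A(m_s)$. The conductance of an edge $\sigma\sigma'$ is its value at $V=0$ multiplied by
\begin{equation}\label{eq:harm}
\big(te^{-\beta V(\sigma)}+(1-t)e^{-\beta V(\sigma')}\big)^{-1},
\end{equation}
where $t\in(0,1)$ depends only on the two slices.

{\em Upper bound.} Let $\omega(n)$ be $0$ for $n\leq n_-$ and $1$ for $n\geq n_+$, with increments $\capa^0/d_n$ in between. Use the test function $\omega\1_{U_\eta}$ in the Dirichlet principle. Edges from $U_\eta$ to $B$ contribute at most $Nw(B)$, which is negligible by Lemma~\ref{lm:mass}. Along any other edge on which the test function changes, its increment is that of $\omega$ and both endpoints are tame. By convexity, \eqref{eq:harm} is at most $te^{\beta V(\sigma)}+(1-t)e^{\beta V(\sigma')}$. Summing slice by slice, these edges contribute at most
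\[
(1+o(1))(\capa^0)^2\sum_nA(2n/N-1)/d_n\sim\capa^0A(m_s).
\]

{\em Lower bound.} Order the sites uniformly at random. For $n_-\leq n\leq n_+$, let $\sigma_n$ have plus spins exactly at the first $n$ sites. Each $\sigma_n$ is uniform on its slice, and each edge between consecutive slices is equally likely to be used. Call the path {\em good} if all its points are regular and
\[
|V(\sigma_n)-V(\sigma_k)|\leq N^\vartheta\sqrt{|n-k|/N}\qquad\text{for all }n,k.
\]
A random $p$-set of sites meets a given set of $|n-k|$ sites with probability at most $p|n-k|/N$. So, by the first equality in \eqref{eq:cov}, the variance of this difference is at most $4pv|n-k|/N$. By hypercontractivity, any fixed path is good wop.

Write $\mathbf E$ for the average over paths. By Cauchy--Schwarz and Markov's inequality, $\mathbf E[e^{\beta\bar V(\sigma_{n_*})};\text{not good}]\leq e^{-N^c}$ wop. Lemma~\ref{lm:slice} then gives
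\[
\mathbf E[e^{\beta V(\sigma_{n_*})};\text{good}]\sim A(m_s).
\]

A good path starts outside $U_\eta$ and ends in $W_\eta$. Let $k_n$ be the conductance of its edge $\sigma_n\sigma_{n+1}$, multiplied by the number of edges between the two slices. Thus $k_n$ is $d_n$ times \eqref{eq:harm}. By Cauchy--Schwarz,
\[
\sum_nk_n\big(f_\eta(\sigma_{n+1})-f_\eta(\sigma_n)\big)^2\geq\Big(\sum_n1/k_n\Big)^{-1}.
\]
The $\mathbf E$-average of the left side over all paths is at most $\capa_\eta$. For a good path,
\[
\sum_n\frac1{k_n}\leq e^{-\beta V(\sigma_{n_*})}\sum_n\frac1{d_n}\exp\Big\{\beta N^\vartheta\sqrt{(|n-n_*|+1)/N}\Big\}\sim\frac{e^{-\beta V(\sigma_{n_*})}}{\capa^0}.
\]
Indeed, the exponent is $o(1)$ when $|n-n_*|\leq N^{3/5}$, and the Gaussian decay of $1/d_n$ absorbs it otherwise. Averaging over good paths gives $\capa_\eta\geq(1-o(1))\capa^0A(m_s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:trap}]
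Proposition~\ref{pr:cap} and Lemma~\ref{lm:mass} give $w(\Sigma)=e^{N\psi(m_w)+o(N)}$, and then (H1) and (H2) with $T=T_N$ and $c$ small. Proposition~\ref{pr:mix} gives (H3). Since $G(f_\eta)\sim G(W_\eta)$, Proposition~\ref{pr:cap} also shows that, uniformly in $\eta$, we have $\theta_\eta\sim T_N\tau_\eta^{1-a}$, and $C_\eta$ is asymptotic to $\tau_\eta^a$ times a factor independent of $\eta$. The uniform distribution gives mass $1-o(1)$ to $W_0$. Part (i) now follows from Lemmas~\ref{lm:red} and~\ref{lm:stab} and the Markov property, by induction on $k$.

On the event in \eqref{eq:typ}, Lemma~\ref{lm:land} gives $H(\sigma)=Nm_w^p+o(N)$. Hence $\rho_\eta(\sigma)\leq e^{o(N)}Q_\eta(\sigma)$ there, where $Q_\eta$ is the product measure with mean $m_w\eta$. Under $Q_\eta\otimes Q_{\eta'}$, a fixed deviation of the overlap from $m_w^2R(\eta,\eta')$ has exponentially small probability. This proves (ii).
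\end{proof}

\section{Scaling limits and aging}
\label{sec:lim}

In this section $\beta$ is admissible and
\[
M\sim\Lambda N^{p-2}\log N,\qquad b=\beta m_w^p,\qquad\alpha=\frac1b\sqrt{\frac{2(p-2)}{p!\,\Lambda}},
\]
with $\Lambda>0$ fixed. Thus $v\sim p!\,\Lambda\log N$. We write $g_\mu,\tau_\mu$ for $g_{\xi^\mu},\tau_{\xi^\mu}$; for even $p$, the memories $\pm\xi^\mu$ share these values.

We first recall the limit processes of~\cite{BFGGM}, in a common form. Let $\nu$ be a nonzero measure on $(0,\infty)$ with $\int(y\wedge y^a)\,\nu(dy)<\infty$. Take a Poisson process of points $(r,y,x)\in(0,\infty)^3$ with intensity $dr\;y^a\nu(dy)\;e^{-x}dx$. Let $\Gamma(s)$ be the sum of $y^{1-a}x$ over the points with $r\leq s$. A point {\em covers} $t$ if $\Gamma(r-)\leq t<\Gamma(r)$. In that case put $Z^\nu(t)=y^{1-a}$; if no point covers $t$, put $Z^\nu(t)=0$.
\begin{itemize}
\item Let $\alpha<1$ and $\nu=\sum_i\delta_{\gamma_i}$, where $\gamma=(\gamma_i)$ is a Poisson process of intensity $\alpha y^{-\alpha-1}dy$. Then $Z^\nu$ is the asymmetric $K$ process $Z$ in the environment $\gamma$.
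\item Let $a<\alpha'<1$ and $\nu=\alpha'y^{-\alpha'-1}dy$. Then $\Gamma$ is a stable subordinator of index
\begin{equation}\label{eq:ahat}
\hat\alpha=\frac{\alpha'-a}{1-a},
\end{equation}
and $Z^\nu$ is the self similar process $\hat Z$ of~\cite{BFGGM} with that index.
\end{itemize}

Let $\eta(\sigma)$ be the memory having the largest overlap with $\sigma$, ties being broken arbitrarily. On the time scale $T_Nt_N$ we observe the rescaled depth of the current trap,
\[
Z_N(t)=\tau_{\eta(X_{T_Nt_Nt})}^{1-a}\big/t_N.
\]
Write $t_N=e^{(1-a)bu}$, which defines a level $u=u_N$. With $\bar\Phi$ the standard Gaussian tail, put
\[
n_N=M\bar\Phi(u/\sqrt v),\qquad\nu_N=\frac1{n_N}\sum_{\mu=1}^M\delta_{e^{b(g_\mu-u)}}.
\]
The scale of the deepest trap, $t_N^*$, is defined by $n_N=1$. For that scale $u\sim\sqrt{2v\log M}$, so $u/(bv)\to\alpha$.

\begin{lemma}\label{lm:tail}
Suppose that $u/(bv)\to\alpha'\in(0,\infty)$.

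(i) If $t_N=t_N^*$, then $\nu_N\to\sum_i\delta_{\gamma_i}$ in distribution. If $t_N=o(t_N^*)$, then $\nu_N\to\alpha'y^{-\alpha'-1}dy$ in probability. In both cases the topology is that of vague convergence on $(0,\infty]$.

(ii) As $N\to\infty$ and then $\eps\to0$, we have in probability
\[
\int_{y\leq\eps}y^q\,d\nu_N\to0\ \text{ if }q>\alpha',\qquad\int_{y\geq1/\eps}y^q\,d\nu_N\to0\ \text{ if }q<\alpha'.
\]
\end{lemma}

\begin{proof}
Wop all the $g_\mu$ agree with $\bar g_\mu=\sum_{\nu\neq\mu}\bar J(\xi^\mu\xi^\nu)$, so we work with the latter. Fix $k$ and condition on $\xi^1,\dots,\xi^k$. Their mutual overlaps are at most $N^{\vartheta-1/2}$ wop. Up to an error $k\ell=o(1)$, the vector $(\bar g_1,\dots,\bar g_k)$ is then a sum $S$ of $M-k$ independent identically distributed vectors with entries bounded by $\ell$. By \eqref{eq:cov}, the covariance matrix of $S$ is $v\,{\rm Id}+o(1)$.

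Tilt the law of $S$ by $\exp(t\sum_jS_j)$, where $t=u/v\to b\alpha'$. By \eqref{eq:ell}, the normalizing constant is $\exp(kvt^2/2+o(1))$. Under the tilted law each coordinate has mean $u+o(1)$, and the covariance is again $v\,{\rm Id}+o(1)$. By the Berry--Esseen theorem for convex sets~\cite{Be}, the tilted law differs from the corresponding Gaussian law by $O(M\ell^3)=O(N^{-1/3})$ on each convex set. This is negligible compared with $v^{-k/2}$. Undoing the tilt, for fixed $x_1,\dots,x_k$,
\[
\P(\bar g_j>u+x_j,\ j\leq k)\sim\prod_{j=1}^k\frac{e^{-u^2/2v-tx_j}}{t\sqrt{2\pi v}}\sim\prod_{j=1}^k\bar\Phi(u/\sqrt v)\,e^{-b\alpha'x_j}.
\]
If $n_N=1$, these asymptotics give the convergence of all factorial moments to those of the Poisson process. If $t_N=o(t_N^*)$, then $n_N\to\infty$, and the cases $k=1,2$ give the law of large numbers. This proves (i).

For $k=1$, the tilted law gives mass $O(v^{-1/2})$ to every unit interval. Therefore
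\[
\P(\bar g_1-u\in[x,x+1])\leq C\,\bar\Phi(u/\sqrt v)\,e^{-tx}\qquad\text{for all real }x.
\]
Summing over unit intervals and using Markov's inequality proves (ii).
\end{proof}

\subsection{Scaling limit on the scale of the deepest state}

\begin{theorem}\label{teo:K}
Let $\alpha<1$ and $t_N=t_N^*$. For $0<s_1<\dots<s_k$, the law of $(Z_N(s_1),\dots,Z_N(s_k))$ given the patterns converges in distribution to the law of $(Z(s_1),\dots,Z(s_k))$ given $\gamma$.
\end{theorem}

\begin{proof}
On $W_\eta$ we have $\eta(\sigma)=\eta$, and $t_N$ is of polynomial order. By Theorem~\ref{teo:trap}, we may replace $Z_N(t)$ by $\tau_{Y(t_Nt)}^{1-a}/t_N$. The latter process has exactly the law of $Z^{\nu_N}$: the Poisson points list the successive sites visited by $Y$ and its holding times.

By Lemma~\ref{lm:tail} and the Skorohod representation, we may treat $\nu_N$ as a deterministic sequence with the following properties. It converges vaguely on $(0,\infty]$ to $\nu=\sum\delta_{\gamma_i}$. For all but countably many $\eps$, the finite measures $y^a\nu_N(dy)$ on $[\eps,\infty)$ converge weakly. Finally, $\lim_{\eps\to0}\limsup_N\int_{y<\eps}y\,d\nu_N=0$.

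Fix $r_0$. The finitely many Poisson points with $r\leq r_0$ and $y\geq\eps$ converge in law to those of the limit. The remaining points contribute to $\Gamma(r_0)$ an amount of mean $r_0\int_{y<\eps}y\,d\nu_N$, which is small. The limiting $\Gamma$ is a subordinator with no drift and an absolutely continuous L\'evy measure. So each $s_j$ lies almost surely in the interior of one of its jump intervals~\cite[Chapter III, Section 2]{Bt}. With probability close to one, for $r_0$ large and $\eps$ small, the point covering $s_j$ has $r\leq r_0$ and $y\geq\eps$, and $s_j$ is at a positive distance from the ends of its interval. It follows that the points covering $s_1,\dots,s_k$ converge jointly in law, together with the record of which of them coincide.
\end{proof}

\begin{rmk}
For $\alpha<1$, Proposition~\ref{pr:cap} and Lemmas~\ref{lm:mass} and~\ref{lm:tail} also show that the ranked Gibbs weights of the patterns converge to $(\gamma_i/\sum_j\gamma_j)$, which has the Poisson--Dirichlet law of parameter $\alpha$. For even $p$, the weights of $\pm\xi^\mu$ are to be added.
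\end{rmk}

\subsection{Scaling limit on shorter scales}

\begin{theorem}\label{teo:hat}
Suppose that $t_N=o(t_N^*)$ and that
\begin{equation}\label{eq:scale}
\frac{\log t_N}{(1-a)b^2v}\to\alpha'\in(a,1).
\end{equation}
Then the finite dimensional laws of $Z_N$ at positive times, given the patterns, converge in probability to those of $\hat Z$ with the index \eqref{eq:ahat}.
\end{theorem}

\begin{proof}
Condition \eqref{eq:scale} says that $u/(bv)\to\alpha'$. Repeat the previous proof with $\nu=\alpha'y^{-\alpha'-1}dy$. Small $y$ are controlled by Lemma~\ref{lm:tail}(ii) with $q=1>\alpha'$. The weak convergence of $y^a\nu_N(dy)$ on $[\eps,\infty)$ follows from the same statement with $q=a<\alpha'$.
\end{proof}

\begin{rmk}
Such scales exist whenever $\alpha>a$. They include $t_N=N^{(1-a)b^2p!\Lambda\alpha'}$ for every $\alpha'\in(a,\alpha\wedge1)$. If $\alpha<1$, they also include all $t_N=o(t_N^*)$ with $t_N=t_N^*N^{-o(1)}$. For these $\alpha'=\alpha$, and the index is the one found in~\cite{G1,BFGGM}.
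\end{rmk}

\subsection{Aging of the spin autocorrelation}

For $t,s>0$, let $\mathcal C_N(t,s)$ be the expectation, given the patterns, of the overlap
\[
R\big(X_{T_Nt_Nt},X_{T_Nt_N(t+s)}\big).
\]

\begin{cor}\label{cor:aging}
(i) Under the assumptions of Theorem~\ref{teo:hat}, in probability,
\[
\mathcal C_N(t,s)\to m_w^2\,\frac{\sin(\pi\hat\alpha)}\pi\int_0^{t/(t+s)}x^{\hat\alpha-1}(1-x)^{-\hat\alpha}\,dx.
\]

(ii) If $\alpha<a$, there is no aging: $\mathcal C_N(t,s)\to m_w^2$ in probability whenever $1\leq t_N=o(t_N^*)$.
\end{cor}

\begin{proof}
By Theorem~\ref{teo:trap}, the overlap is asymptotically $m_w^2R(Y(t_Nt),Y(t_N(t+s)))$.

(i) If one Poisson point covers both $t$ and $t+s$, this quantity equals $m_w^2$. Otherwise the two covering points have distinct values of $y$ in the limit, since $\nu$ has no atoms. They then belong to different patterns, and the overlap tends to $0$. So $\mathcal C_N(t,s)$ converges to $m_w^2$ times the probability that the range of an $\hat\alpha$-stable subordinator misses $[t,t+s]$. This probability is given by the generalized arcsine law~\cite[Chapter III, Section 3]{Bt}.

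(ii) Apply Lemma~\ref{lm:tail} on the scale $t_N^*$, with $q=a>\alpha$. The initial site of $Y$ is drawn with weights $\tau_\eta^a$, so its mean holding time exceeds $\eps t_N^*$ with probability tending to one as $N\to\infty$ and then $\eps\to0$. Hence $Y$ does not jump before time $t_N(t+s)$, with probability tending to one.
\end{proof}

\begin{rmk}
The parameter $a$ depends only on $p$ and $\beta$, while $\alpha$ decreases from $\infty$ to $0$ as $\Lambda$ grows. So at each admissible temperature the Glauber dynamics shows both phases of the asymmetric trap model. Aging stops when $\alpha$ crosses $a$, that is, at the load
\[
\Lambda=\frac{2(p-2)}{p!\,\beta^2m_s^{2p}}.
\]
When the inequality in \eqref{eq:adm} is reversed, we expect direct transitions through mixtures of patterns to dominate, and a different effective model to appear. We have not proved this.
\end{rmk}

\end{document}
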